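\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\Pow}{\mathcal P}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\BB}{\mathbb B}
\newcommand{\Sc}{\mathbb S}
\newcommand{\W}{\mathcal W}
\newcommand{\I}{\mathcal I}
\newcommand{\FF}{\mathrm{FF}}
\newcommand{\RO}{\mathrm{RO}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\bv}[1]{\llbracket #1\rrbracket}
\newcommand{\dd}{\mathfrak d}
\newcommand{\ii}{\mathfrak i}
\newcommand{\iB}{\mathfrak i_B}
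\newcommand{\icl}{\mathfrak i_{\rm cl}}

\begin{document}

\title{A Coanalytic Maximal Independent Family in the Miller Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E15, 03E17, 03E35}

\begin{abstract}
We show that (a) the Miller model over $L$ contains a $\Pi^1_1$ maximal independent family (m.i.f.), so that such a family can exist when $\dd>\aleph_1$, and (b) in this model some m.i.f.\ is a union of $\aleph_1$ Borel sets, although none is a union of $\aleph_1$ closed sets. This answers questions of Brendle, Fischer and Khomskii. The main tool is a new preservation theorem for iterated Miller forcing, whose proof uses Talagrand's concentration inequality.
\end{abstract}

\maketitle

\section{Introduction}

One way to measure how far a maximal object is from being explicit is to ask which forcing extensions of $L$ contain an example of low projective complexity. For maximal independent families, the effect of Cohen, random, Silver, Sacks and dominating reals is understood. Here we settle the case of Miller reals. The main result is Theorem~\ref{main}, which states that the Miller model contains a $\Pi^1_1$ maximal independent family. It rests on a preservation theorem, Theorem~\ref{pres}.

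\begin{definition}
For a set $K$, let $\FF(K)$ be the set of finite partial functions from $K$ to $2$. If $K\subseteq\Pow(\omega)$ and $h\in\FF(K)$, put
\[\sigma(h)=\{n: n\in x\leftrightarrow h(x)=1\text{ for all }x\in\dom h\}.\]
The family $K$ is \emph{independent} if every $\sigma(h)$ is infinite. It is a \emph{m.i.f.} if it is maximal among independent families. We say that $K$ \emph{decides} $X$ if some $\sigma(h)$ is contained in $X$ or disjoint from $X$.
\end{definition}

An independent family that decides every subset of $\omega$ is a m.i.f. We identify sets with their characteristic functions.

Miller \cite{Mi89} proved that no m.i.f.\ is analytic and that $L$ contains a coanalytic one. Brendle, Fischer and Khomskii \cite{BFK} showed that there is a coanalytic m.i.f.\ in the Sacks model and no projective one in the Cohen model. They also proved the following.

\begin{theorem}[{\cite[Section 2]{BFK}}]\label{reduce}
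If there is a $\Sigma^1_2$ m.i.f., then there is a $\Pi^1_1$ m.i.f.
\end{theorem}

The same paper introduces $\iB$ and $\icl$, the least number of Borel sets, respectively closed sets, whose union is a m.i.f. It ends by asking whether a coanalytic m.i.f.\ can exist when the lower bounds of $\ii$ are large, and it singles out the dominating number $\dd$ and the Miller model for discussion.

Schilhan \cite{Sc} obtained a $\Pi^1_1$ m.i.f.\ together with $\mathfrak r=\mathfrak u=\ii=\aleph_2$. He notes that Cohen, random, Silver and dominating reals destroy every $\boldsymbol\Sigma^1_2$ definition of a m.i.f.\ with ground model parameters. He also strengthened Shelah's inequality $\dd\le\ii$ to $\dd\le\icl$. So in the Miller model no m.i.f.\ can be assembled from $\aleph_1$ closed sets, and one might expect the same for Borel sets. Theorem~\ref{main} shows otherwise. It follows that each of these statements is consistent:
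\begin{enumerate}
\item there is a $\Pi^1_1$ m.i.f.\ and $\dd>\aleph_1$;
\item $\iB<\dd$;
\item $\iB<\icl$.
\end{enumerate}
The first two answer the questions on $\dd$ that \cite{Sc} left open from items (1) and (3) of the list in \cite[Section 5]{BFK}.

\medskip
We do not construct the family directly. In $L$ we define compact independent families $K_\gamma$ and Boolean homomorphisms $R_\gamma$ of $\Pow(\omega)$, for $\gamma<\omega_1$. Each $R_\gamma$ arises from the earlier ones by taking a limit along a P-point. We arrange that for every set $X$ of the Miller model, some $K_\gamma$ decides $R_\gamma(X)$. The difficulty is that each step must be chosen in $L$, yet it must preserve the independence of those members of $K_\gamma$ that appear only in the extension. Section~\ref{compact} describes steps of a fixed shape that do this, and Section~\ref{preservation} shows that they can handle any given name. In Section~\ref{model} we absorb the kernels of the $R_\gamma$ into the generators to obtain a m.i.f.

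Several ideas are borrowed. The recursion along Borel-coded conditions follows Schilhan \cite{Sc}, and preserving a definition rather than a family goes back to Brendle and Khomskii \cite{BK}. The view of a m.i.f.\ as a dense free subalgebra of a quotient of $\Pow(\omega)$ underlies \cite{Sh92,FM}. Extending a filter so that Mathias-type posets embed regularly is an idea of Blass and Shelah \cite{BS89}. Lemma~\ref{iteration} is modelled on the proof that countable support iterations preserve properness \cite{Sh98}.

\section{Compact independent families}\label{compact}

In this section we pass from a compact independent family $K$ to a larger one, $K^+$, and describe homomorphisms that send $K$ into $K^+$.

\begin{definition}
By recursion on $b<\omega$, define finite sets
\[\Gamma_b=2^b\times 2^{J_{<b}},\qquad J_b=\{b\}\times\Pow(\Gamma_b)\times(b+1),\]
where $J_{<b}=\bigcup_{c<b}J_c$. Let $J=J_{<\omega}$. A pattern $v\in2^{J_b}$ is \emph{good for} $\theta\in\Gamma_b$ if there is $\varepsilon\in2$ such that
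\[v(b,A,i)=\varepsilon+\chi_A(\theta)\pmod 2\]
for all but at most two $(b,A,i)\in J_b$.

Let $x\in2^\omega$, $k\le\omega$ and $y\in2^{J_{<k}}$. A number $b<k$ is \emph{bad} for $(x,y)$ if $y\res J_b$ is not good for $(x\res b,y\res J_{<b})$. We call $y$ \emph{admissible over} $x$ if at most one $b<k$ is bad. For $K\subseteq2^\omega$, let $K^+$ be the set of $y\in 2^J$ that are admissible over some $x\in K$.
\end{definition}

A finite admissible $y$ can always be extended by a good pattern, and we may prescribe one value of that pattern.

\begin{lemma}\label{plus}
If $K$ is compact and infinite, then $K^+$ is a compact infinite independent family on $J$. Each $y\in K^+$ is admissible over a unique $x=\pr(y)$, and $\pr:K^+\to K$ is a continuous surjection.
\end{lemma}

\begin{proof}
Let $(x_1,y_1),\dots,(x_l,y_l)$ be distinct pairs with $y_n\in2^J$ admissible over $x_n$, and let $e_1,\dots,e_l\in 2$. For all large $b$, the elements $\theta_n=(x_n\res b,y_n\res J_{<b})$ are distinct, each $y_n\res J_b$ is good for $\theta_n$ with some witness $\varepsilon_n$, and $b\ge 2l$. Put $A=\{\theta_n:\varepsilon_n\ne e_n\}$. One of the $b+1$ indices $j=(b,A,i)$ is exceptional for no $n$, so $y_n(j)=e_n$ for all $n$.

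This gives independence and the uniqueness of $x$. The remaining claims hold because admissibility is a closed relation.
\end{proof}

For an open set $R\subseteq2^\Omega$ and a finite $D\subseteq \Omega$, let $R\res D$ be the projection of $R$ to $2^D$. Put
\[\nu(R)=\inf_D\ 2^{-|D|}\,\bigl|R\res D\bigr|.\]
These numbers decrease as $D$ grows, and $R$ has the same finite projections as its closure. Hence $\nu$ is monotone and subadditive on the regular open algebra $\RO(2^\Omega)$. The basic open set $[h]$ given by $h\in\FF(\Omega)$ has $\nu([h])=2^{-|h|}$.

We use Talagrand's convex distance inequality \cite[Theorem 4.1.1]{Ta} in the following form. Let $D$ be finite, let $S\subseteq2^D$ have uniform measure at least $\eta>0$, and let $t>0$. Then for all $w\in 2^D$ outside a set of measure at most $e^{-t^2/4}/\eta$, there is a probability measure $\mu$ on $S$ with
\begin{equation}\label{tal}
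\sum_{d\in D}\mu\{v:v(d)\ne w(d)\}^2\le t^2.
\end{equation}

\begin{lemma}\label{block}
For every $b$ and every $\eta>0$ there is $C<\omega$ with the following property. Suppose that $\theta:\Omega\to\Gamma_b$ is any function, and that $R_j\subseteq2^\Omega$ is open with $\nu(R_j)\ge\eta$ for each $j\in J_b$. Then there are $u_j\in R_j$ such that the pattern $j\mapsto u_j(d)$ is good for $\theta(d)$ for all but at most $C$ points $d\in\Omega$.
\end{lemma}

\begin{proof}
Choose an integer $t$ with $|J_b|e^{-t^2/4}<\eta$, and let $C=|J_b|^2t^2$. Given $w$ and $j=(b,A,i)$, write $w_j(d)=w(d)+\chi_A(\theta(d))$. Say that $u_j$ \emph{deviates} at $d$ if $u_j(d)\neq w_j(d)$.

Fix a finite $D\subseteq\Omega$. If $w\in2^D$ is uniformly distributed, then so is each $w_j$. Hence there is a $w$ such that, for every $j$, some measure $\mu_j$ on $R_j\res D$ satisfies \eqref{tal} for $w_j$. Choose $u_j$ according to $\mu_j$, independently for different $j$. By the Cauchy--Schwarz inequality, the expected number of $d\in D$ at which two or more of the $u_j$ deviate is at most $C$. By compactness, there are $w\in2^\Omega$ and points $u_j$ in the closure of $R_j$ such that two or more deviations occur at no more than $C$ points of $\Omega$.

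Now treat the $j$ one at a time. Since $u_j$ lies in the closure of the open set $R_j$, we can move it into $R_j$ by changing finitely many coordinates, none of which was changed for an earlier index. This adds at most one deviation at each point. So outside the $C$ exceptional points the pattern is good, with $\varepsilon=w(d)$.
\end{proof}

\begin{definition}
A \emph{frame} is a pair $(K,\pi)$, where $K\subseteq\Pow(\omega)$ is compact and infinite, and $\pi:\omega\to\omega$ is unbounded on $\sigma(h)$ for every $h\in\FF(K)$.

Let $a=\langle a_n:n<\omega\rangle$ with $a_n:J_{<n}\to\omega$. For $x\in K$ and $b<\omega$, let $A(x,b)$ be the set of $n\ge b$ such that $x\circ a_n\res J_{<b}$ is admissible over $x$. A set $E\subseteq\omega$ is \emph{$a$-positive} if it meets $A(x_1,l)\cap\dots\cap A(x_l,l)$ for all $l$ and all $x_1,\dots,x_l\in K$. We call $a$ a \emph{scheme} for the frame if
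\begin{enumerate}
\item[(i)] $\lim_n\pi(a_n(j))=\infty$ for each $j\in J$;
\item[(ii)] the sets $\{a_n(j):n<\omega\}$, for $j\in J$, are pairwise almost disjoint;
\item[(iii)] $\omega$ is $a$-positive.
\end{enumerate}
\end{definition}

Here $a_n(j)$ is defined for almost all $n$, and other $n$ are ignored. The sets $A(x,b)$ decrease with $b$. By compactness of $K^l$, positivity for a given $l$ is witnessed by a finite subset of $E$. Compact sets are always reinterpreted in extensions, and all these notions are absolute.

\begin{lemma}\label{hom}
Let $a$ be a scheme for $(K,\pi)$, and let $U$ be an ultrafilter containing every $A(x,b)$. Define a Boolean homomorphism $S:\Pow(\omega)\to\Pow(J)$ by
\[S(X)=\{j:\{n:a_n(j)\in X\}\in U\}.\]
\begin{enumerate}
\item If $\pi$ is bounded on $X$, then $S(X)=\varnothing$.
\item If $x\in K$, then $S(x)\in K^+$ and $\pr(S(x))=x$.
\item There is a set $B$ on which $\pi$ is finite-to-one such that $S(B)=J$ and $S$ maps $\Pow(B)$ onto $\Pow(J)$.
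\end{enumerate}
\end{lemma}

\begin{proof}
The ultrafilter $U$ is nonprincipal, so (1) follows from (i). For (2), note that $S(x)\res J_{<b}=x\circ a_n\res J_{<b}$ for some $n\in A(x,b)$.

For (3), identify $J$ with $\omega$. By (i) and (ii) there are pairwise disjoint sets $B_j$ such that $a_n(j)\in B_j$ for almost all $n$, and $\pi$ is finite-to-one and greater than $j$ on $B_j$. Let $B=\bigcup_jB_j$. Then $S(\bigcup_{j\in Y}B_j)=Y$ for all $Y\subseteq J$.
\end{proof}

\section{A preservation theorem for Miller forcing}\label{preservation}

Let $\langle\PP_\alpha:\alpha\le\omega_2\rangle$ be the countable support iteration of Miller forcing over a model $V$ of $\mathsf{ZFC}$, and let $\PP=\PP_{\omega_2}$. We write $G_\alpha$ for the generic filter, $V_\alpha$ for $V[G_\alpha]$, and $m_\alpha$ for the Miller real added at step $\alpha$. The Boolean completion of $\PP_\alpha$ in $V$ is $\BB_\alpha$, and we also regard $G_\alpha$ as an ultrafilter on $\BB_\alpha$. The goal of this section is:

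\begin{theorem}\label{pres}
Let $(K,\pi)\in V$ be a frame, let $p\in\PP$, and let $\dot X$ name a subset of $\omega$. Then there are a scheme $a\in V$ and a condition $q\le p$ forcing the following. For some $h\in\FF(K^+)$ and some $X'\in\{\dot X,\omega\setminus\dot X\}$, every $j\in\sigma(h)$ satisfies $a_n(j)\in X'$ for almost all $n$.
\end{theorem}

The proof has three steps. First we define in each $V_\alpha$ a poset $\Sc_\alpha$ which adds a scheme that works for all sets of $V_\alpha$. Then we show that these posets embed regularly along the iteration. Finally we show that a scheme which is $\Sc_0$-generic over a countable model $N$ can be forced to be $\Sc_{\omega_2}$-generic over $N[G_{\omega_2}]$.

\subsection*{The posets $\Sc_\alpha$}
By recursion on $\alpha\le\omega_2$, we choose names for the following objects of $V_\alpha$: a set $\Omega_\alpha$, a map $\st:\Omega_\alpha\to K$, and a Boolean homomorphism $\varphi_\alpha:\Pow(\omega)\to\RO(2^{\Omega_\alpha})$. For $\alpha<\delta$ we will have $\Omega_\alpha\subseteq\Omega_\delta$, the maps $\st$ will agree, and
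\begin{equation}\label{coh}
[h]\subseteq\varphi_\alpha(X)\ \Longrightarrow\ [h]\subseteq\varphi_\delta(X)\qquad(X\in V_\alpha,\ h\in\FF(\Omega_\alpha)).
\end{equation}
We use Sikorski's theorem, which says that a homomorphism from a subalgebra into a complete Boolean algebra extends to the whole algebra.

Let $\Omega_0=K\cap V$, with $\st$ the identity. The family $K$ is free modulo the ideal of sets on which $\pi$ is bounded. So there is a $\varphi_0$ which vanishes on that ideal and satisfies $\varphi_0(x)=[\{(x,1)\}]$ for $x\in \Omega_0$.

Let $\delta>0$, and work in $V_\delta$. An \emph{interpretation at} $\beta<\delta$ is an ultrafilter $H\in V_\beta$ on $\BB_\delta$ with $G_\beta\subseteq H$. If $\delta$ is a successor, we require in addition that $\delta=\beta+1$ and that $H$ \emph{splits at} some $r\in\omega^{<\omega}$, meaning that
\[\bv{r\subseteq \dot m_\beta\ \wedge\ \dot m_\beta(|r|)>n}\in H\quad\text{for all }n.\]
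We regard $\beta$ as part of the data, so $\beta$ always denotes the level of the $H$ under discussion. Every element of $H$ is compatible with all of $G_\beta$, and therefore belongs to some generic filter on $\BB_\delta$ extending $G_\beta$.

For $e\in G_\delta$ and $\beta_0<\delta$, there is an interpretation $H\ni e$ at some $\beta\ge\beta_0$. In the successor case, take a condition in $G_\delta$ below $e$ and let $r$ be an infinitely splitting node of its last tree. So we can fix an ultrafilter $\W$ on the set of interpretations which contains all the sets $\{H:e\in H,\ \beta\ge\beta_0\}$. The phrase ``most $H$'' refers to $\W$.

For $X\subseteq\omega$ with name $\dot X$, let
\[X^H=\{n:\bv{n\in\dot X}\in H\}\in V_\beta.\]
Two names for $X$ give the same $X^H$ for most $H$. If $X\in V_\alpha$ for some $\alpha<\delta$, then $X^H=X$ for most $H$.

Let $\Omega_\delta$ be the ultraproduct of the sets $\Omega_\beta$ by $\W$. We write $H\mapsto d^H$ for a representative of $d\in\Omega_\delta$, and put $\st(d)=\lim_\W\st(d^H)$. The set $\Omega_{<\delta}=\bigcup_{\beta<\delta}\Omega_\beta$ is identified with the classes of constant functions. For most $H$, a given $h\in\FF(\Omega_\delta)$ induces $h^H\in\FF(\Omega_\beta)$ by $h^H(d^H)=h(d)$.

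Let $\mathbb D$ be the ultraproduct of the algebras $\RO(2^{\Omega_\beta})^{V_\beta}$. The elements $R\in\mathbb D$ with $\lim_\W\nu(R^H)=0$ form an ideal, and none of the classes of the functions $H\mapsto[h^H]$ lies in it. So there is a homomorphism $\rho:\mathbb D\to\RO(2^{\Omega_\delta})$ which vanishes on this ideal and sends the class of $H\mapsto[h^H]$ to $[h]$. Define $\varphi_\delta(X)$ to be the image under $\rho$ of the class of $H\mapsto\varphi_\beta(X^H)$. Then \eqref{coh} follows by induction. Since $\rho$ vanishes on the ideal, we also have
\begin{equation}\label{star}
[h]\subseteq\varphi_\delta(X)\ \Longrightarrow\ \lim_\W\ \nu\bigl(\varphi_\beta(X^H)\cap[h^H]\bigr)>0.
\end{equation}

\begin{definition}
In $V_\alpha$, the poset $\Sc_\alpha$ consists of all triples $s=(a,y,\bar X)$ such that, for some \emph{length} $k<\omega$:
\begin{enumerate}
\item $a=\langle a_n:n<k\rangle$, with $a_n:J_{<n}\to\omega$;
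\item $y$ is a function on a finite subset of $\Omega_\alpha$, and each $y(d)\in2^{J_{<k}}$ is admissible over $\st(d)$;
\item $\bar X=\langle X_j:j\in J_{<k}\rangle$ and $[y_j]\subseteq\varphi_\alpha(X_j)$, where $y_j$ is the \emph{row} $d\mapsto y(d)(j)$.
\end{enumerate}
A condition $(a',y',\bar X')$ of length $k'\geq k$ extends $s$ if $y'(d)\supseteq y(d)$ for all $d\in\dom y$, $X'_j\subseteq X_j$ for all $j\in J_{<k}$, and
\begin{equation}\label{entries}
a\subseteq a'\quad\text{and}\quad a'_n(j)\in X_j\ \text{ for }k\le n<k',\ j\in J_{<k}.
\end{equation}
\end{definition}

Each $X_j$ is nonempty, so we can always increase the length. We can also add any point to $\dom y$.

Two conditions of lengths $k\le k'$ are compatible if and only if \eqref{entries} holds and $y(d)\subseteq y'(d)$ for all $d\in\dom y\cap\dom y'$. For the nontrivial direction, keep $a'$, extend the remaining $y(d)$ admissibly, and intersect $X_j$ with $X'_j$. Together with \eqref{coh}, this shows that $\Sc_\alpha\subseteq\Sc_\delta$ for $\alpha<\delta$, and that the two posets agree on compatibility.

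\subsection*{Reductions}
The next lemma is where the shape of $K^+$ is used.

\begin{lemma}\label{interpret}
Let $\delta>0$ and $(a,y,\bar X)\in\Sc_\delta$. For most $H$ there is $y^*\supseteq y\res\Omega_{<\delta}$ such that $(a,y^*,\langle X_j^H\rangle_j)\in\Sc_\beta$.
\end{lemma}

\begin{proof}
Let $k$ be the length. By recursion on $b\le k$ we define a finite set $F_b$ with $\dom y\subseteq F_b\subseteq\Omega_\delta$ and, for most $H$, a function $Y_b^H:\Omega_\beta\to2^{J_{<b}}$ in $V_\beta$, such that:
\begin{enumerate}
\item for $j\in J_{<b}$, the $j$-th row of $Y^H_b$ belongs to $\varphi_\beta(X_j^H)$;
\item $Y^H_b(d^H)=y(d)\res J_{<b}$ for $d\in\dom y$;
\item for $c\in\Omega_\beta$, at most one number is bad for $(\st(c),Y^H_b(c))$, and none is bad unless $c=d^H$ for some $d\in F_b$.
\end{enumerate}

Start with $F_0=\dom y$. At step $b<k$, let $\theta^H(c)=(\st(c)\res b,Y_b^H(c))\in\Gamma_b$. For each $d\in F_b$, the value $\theta^H(d^H)$ equals a fixed $\theta_d$ for most $H$. Let $v_d=y(d)\res J_b$ if $d\in\dom y$. For the other $d\in F_b$, let $v_d$ be any pattern that is good for $\theta_d$.

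For $j\in J_b$, define $h_j$ on $F_b$ by $h_j(d)=v_d(j)$. Then $h_j\supseteq y_j$, so $[h_j]\subseteq\varphi_\delta(X_j)$. By \eqref{star} there is $\eta>0$ such that, for most $H$, all the open sets
\[R_j^H=\varphi_\beta(X_j^H)\cap[h_j^H]\qquad(j\in J_b)\]
satisfy $\nu(R_j^H)\ge\eta$. Apply Lemma~\ref{block} in $V_\beta$ to these sets and $\theta^H$. Append the resulting points $u_j\in R_j^H$ to $Y_b^H$ as new rows, to obtain $Y^H_{b+1}$.

The bound $C$ does not depend on $H$. So there are $d_1,\dots,d_C\in\Omega_\delta$ such that, for most $H$, the exceptional points are among $d_1^H,\dots,d_C^H$. Add $d_1,\dots,d_C$ to $F_b$ to obtain $F_{b+1}$.

Conditions (1) and (2) are clear. For (3) there are three cases. If $c=d^H$ with $d\in\dom y$, use (2) and the fact that $\st(d^H)\res k=\st(d)\res k$ for most $H$. If $c=d^H$ with $d\in F_b\setminus\dom y$, the new pattern $v_d$ is good. Any other $c$ had no bad number before, and it acquires one only if it is exceptional.

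Finally, the sets in (1) are open. So the restriction $y^*$ of $Y_k^H$ to a large enough finite set is as required.
\end{proof}

Let $\QQ_\delta$ be the dense subset of $\PP_\delta*\dot\Sc_\delta$ consisting of those $z=(p,\dot s)$ for which $p$ decides the first component of $\dot s$. For $\alpha\le\delta$, let $\PP_\delta/G_\alpha=\{p\in\PP_\delta:p\res\alpha\in G_\alpha\}$.

\begin{definition}
In $V_\alpha$, a condition $t\in\Sc_\alpha$ is a \emph{reduction} of $z=(p,\dot s)\in\QQ_\delta$ if, for every $t'\le t$ in $\Sc_\alpha$, some $p'\le p$ in $\PP_\delta/G_\alpha$ forces that $t'$ and $\dot s$ are compatible.

If $\delta=\alpha+1$ and $r\in\omega^{<\omega}$, we call $t$ an \emph{$r$-reduction} if, for every $t'\le t$ and every $n$, such a $p'$ can be chosen to force also that $r\subseteq\dot m_\alpha$ and $\dot m_\alpha(|r|)>n$.
\end{definition}

Both notions are inherited by extensions of $t$. Reductions also compose. Suppose that $\alpha\le\beta\le\delta$, that $w=(p_1,\dot t)\in\QQ_\beta$, and that $p_1$ forces $\dot t$ to be a reduction of $z$. Then every reduction of $w$ in $\Sc_\alpha$ is a reduction of $z$.

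\begin{lemma}\label{reduction}
In $V_\alpha$, every $z=(p,\dot s)\in\QQ_\delta$ with $p\res\alpha\in G_\alpha$ has a reduction. If $\delta=\alpha+1$, it has an $r$-reduction for some $r$.
\end{lemma}

\begin{proof}
We use induction on $\delta$, the case $\delta=\alpha$ being trivial. Write $\dot s=(a,\dot y,\langle\dot X_j\rangle_j)$, and extend $G_\alpha$ to a generic $G_\delta$ containing $p$. The finite function $y\res\Omega_{<\delta}$ has a $\PP_{\beta_0}$-name $\dot y_0$ for some $\beta_0\in[\alpha,\delta)$. Let $e\in G_\delta$ be below $p$ and force $\dot y\res\Omega_{<\delta}=\dot y_0$. By Lemma~\ref{interpret}, there are an interpretation $H\ni e$ at some $\beta\ge\beta_0$ and a condition
\[t=(a,y^*,\langle X_j^H\rangle_j)\in\Sc_\beta\quad\text{with}\quad y^*\supseteq y\res\Omega_{<\delta}.\]

We claim that, in $V_\beta$, $t$ is a reduction of $z$. Let $t'=(a',y',\bar X')\le t$. The finitely many entries $a'_n(j)$ constrained by \eqref{entries} lie in $X_j^H$. Hence the meet $e'$ of $e$ with the corresponding values $\bv{a'_n(j)\in\dot X_j}$ belongs to $H$. Consider any generic filter that extends $G_\beta$ and contains $e'$. In the resulting extension, \eqref{entries} holds for $\dot s$ and $t'$. Moreover, $\dom \dot y\cap\dom y'$ is contained in $\Omega_\beta$, so on this set $\dot y$ agrees with $y^*$. Thus $\dot s$ and $t'$ are compatible, which proves the claim.

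If $\delta=\alpha+1$, then $\beta=\alpha$ and $H$ splits at some $r$. In that case we can shrink $e'$ within $H$ to see that $t$ is an $r$-reduction.

In general, choose $w=(p_1,\dot t)\in\QQ_\beta$ such that $p_1\in G_\beta$ forces $\dot t$ to be a reduction of $z$. By induction $w$ has a reduction in $\Sc_\alpha$, and this is a reduction of $z$.
\end{proof}

\subsection*{The iteration}
Let $\chi$ be large. Fix a countable $N\prec H(\chi)$ containing the frame, the iteration and the sequence of names chosen above. Suppose that $G_\alpha$ is $N$-generic. We call $g$ \emph{generic at} $\alpha$ if it is a filter on $\Sc_\alpha\cap N[G_\alpha]$ meeting every dense subset of $\Sc_\alpha$ in $N[G_\alpha]$. Let $a(g)$ be the union of the first components of the members of $g$. If $(p,\dot s)$ has a reduction in $g$, then the first component of $\dot s$ is an initial segment of $a(g)$.

\begin{lemma}\label{step}
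Let $\alpha\le\delta$ be in $N$, and work in $V_\alpha$. Suppose that $g$ is generic at $\alpha$, that $z\in\QQ_\delta\cap N$ has a reduction in $g$, and that $D\in N$ is dense open in $\QQ_\delta$.
\begin{enumerate}
\item For each $\beta\in N\cap[\alpha,\delta]$ there are $z'\le z$ in $D\cap N$ and $w=(p_1,\dot t)\in\QQ_\beta\cap N$ such that $w$ has a reduction in $g$ and $p_1$ forces $\dot t$ to be a reduction of $z'$.
\item If $\delta=\alpha+1$, there is $z'=(p',\dot s')\le z$ in $D\cap N$ which has an $r'$-reduction in $g$ for some $r'$. If $z$ has an $r$-reduction in $g$ and $n<\omega$, we can also require that $p'$ forces $r^\frown n'\subseteq\dot m_\alpha$ for some $n'>n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t\in g$ be the given reduction, and let $t'\le t$. There is $z'=(p',\dot s')\le z$ in $D$ such that $p'\res\alpha\in G_\alpha$ and $p'$ forces $\dot s'\le t'$. If $t$ is an $r$-reduction, we can also meet the last requirement of (2).

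For (1), apply Lemma~\ref{reduction} at $\beta$ to get a suitable $w$ with $p_1\res\alpha\in G_\alpha$, and apply it at $\alpha$ to get a reduction $t''$ of $w$. For (2), let $t''$ be an $r'$-reduction of $z'$. In both cases $t''$ is a reduction of $z'$. So $t''$ is compatible with $t'$, and we may assume $t''\le t'$.

Thus the conditions $t''$ for which suitable witnesses exist are dense below $t$. They form a set in $N[G_\alpha]$, so one of them is in $g$. By elementarity the witnesses can be found in $N[G_\alpha]\cap V=N$.
\end{proof}

\begin{lemma}\label{iteration}
Let $\alpha\le\delta\le\omega_2$ be in $N$. Suppose that $q\in\PP_\alpha$ is $N$-generic, that $\dot g$ and $\dot z$ are $\PP_\alpha$-names, and that $q$ forces: $\dot g$ is generic at $\alpha$, and $\dot z\in\QQ_\delta\cap N$ has a reduction in $\dot g$.

Then there are an $N$-generic $q^+\in\PP_\delta$ with $q^+\res\alpha=q$ and a name $\dot g^+$ such that $q^+$ forces: $\dot g^+$ is generic at $\delta$, $a(\dot g^+)=a(\dot g)$, and $\dot z\in G_\delta*\dot g^+$.
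\end{lemma}

\begin{proof}
We use induction on $\delta$. If $\delta=\alpha$, then the second coordinate of $z$ is compatible with every member of $g$, so it belongs to $g$.

Now let $\delta>\alpha$, and let $\langle D_n:n<\omega\rangle$ list the dense open subsets of $\QQ_\delta$ in $N$. It suffices to force the existence of a decreasing sequence $z\ge z_0\ge z_1\ge\cdots$ in $\QQ_\delta\cap N$ such that $z_{n+1}\in D_n$, the first coordinate of each $z_n$ is in $G_\delta$, and each $z_n$ has a reduction in a generic filter with the same sequence $a(g)$. Indeed, $G_\delta$ is then $N$-generic. The second coordinates of the $z_n$ generate a filter $g^+$ generic at $\delta$, and their first components are initial segments of $a(g)$.

\smallskip\noindent\emph{Case 1: $\delta=\alpha+1$.} Work in $V_\alpha$. Using Lemma~\ref{step}(2), choose $z_\tau=(p_\tau,\dot s_\tau)\in N$ and $r_\tau\in\omega^{<\omega}$, for $\tau\in\omega^{<\omega}$, such that:
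\begin{itemize}
\item $z_\varnothing\le z$, and $z_{\tau^\frown i}\le z_\tau$ belongs to $D_{|\tau|}$;
\item $z_\tau$ has an $r_\tau$-reduction in $g$;
\item $p_{\tau^\frown i}$ forces $r_\tau{}^\frown n_i\subseteq\dot m_\alpha$, where $n_0<n_1<\cdots$ depend on $\tau$.
\end{itemize}
Let $T_\tau$ be the Miller tree $p_\tau(\alpha)[G_\alpha]$. The node $r_\tau$ is infinitely splitting in $T_\tau$, so $r_{\tau^\frown i}\supseteq r_\tau{}^\frown n_i$. Hence the initial segments of the $r_\tau$ form a Miller tree $T$, and the restriction of $T$ to $r_\tau$ is contained in $T_\tau$.

Let $q^+=q^\frown\dot T$. There is a unique $f\in\omega^\omega$ with $r_{f\res n}\subseteq m_\alpha$ for all $n$, and $\langle z_{f\res n}:n<\omega\rangle$ is the required sequence.

\smallskip\noindent\emph{Case 2: $\delta=\beta+1$ with $\beta>\alpha$.} Take names for $z'$ and $w$ as in Lemma~\ref{step}(1), and apply the inductive hypothesis at $\beta$ to $w$. The resulting condition forces that $z'$ has a reduction in the new generic filter. Now apply Case 1.

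\smallskip\noindent\emph{Case 3: $\delta$ is a limit.} Let $\alpha=\alpha_0<\alpha_1<\cdots$ be in $N$ and cofinal in $N\cap\delta$. Start with $(q_0,\dot g_0,\dot z_0)=(q,\dot g,\dot z)$, and suppose that $(q_n,\dot g_n,\dot z_n)$ satisfies the hypothesis at $\alpha_n$. Lemma~\ref{step}(1), with $D_n$ and $\beta=\alpha_{n+1}$, gives names $\dot z_{n+1}$ and $\dot w$. The inductive hypothesis, applied to $\dot w$, gives $q_{n+1}$ and $\dot g_{n+1}$. Then the hypothesis holds at $\alpha_{n+1}$, and $a(\dot g_{n+1})=a(\dot g_n)$ is forced.

Let $q^+=\bigcup_nq_n$, and let $p_n$ be the first coordinate of $z_n$. The condition $q^+$ forces $p_n\res\alpha_l\in G_{\alpha_l}$ for all $l\ge n$. Since $p_n\in N$, its support lies below $\sup_l\alpha_l$. As in the usual proof of properness, $q^+$ therefore forces $p_n\in G_\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pres}]
Choose $N$ containing $p$ and $\dot X$. Let $g\in V$ be generic at $0$, and let $a=a(g)$. We first check by density that $a$ is a scheme.

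For (i), we may intersect any $X_j$ with $\{n:\pi(n)>l\}$, because $\varphi_0$ sends this set to $1$. For (ii), let $j\ne j'$. Add a new point $x\in K$ to $\dom y$ with $y(x)(j)\ne y(x)(j')$. We may then shrink $X_j$ and $X_{j'}$ to lie on opposite sides of $x$.

For (iii), fix $l$ and a condition of length $k\ge l$. Given $x_1,\dots,x_l\in K$, extend $y$ to a function $y'$ defined at these points. For $j\in J_{<k}$, the set
\[X_j\cap\sigma\bigl(y'_j\res\{x_1,\dots,x_l\}\bigr)\]
has nonzero $\varphi_0$-value, so we can pick an element $f(j)$ of it. Then $x_i\circ f=y'(x_i)$ is admissible over $x_i$ for each $i$. The same $f$ works on a neighbourhood of $(x_1,\dots,x_l)$, so finitely many such $f$ suffice for all of $K^l$. Extend the original condition by appending them as new entries $a_n$, with arbitrary values outside $J_{<k}$. This secures (iii) for $l$.

Now apply Lemma~\ref{iteration} with $\alpha=0$, $\delta=\omega_2$ and $z=(p,\text{the trivial condition})$. We obtain $q\le p$ forcing that $a=a(g^+)$ for some $g^+$ generic at $\omega_2$. Work in the extension. There are $X'\in\{X,\omega\setminus X\}$ and $h_0\in\FF(\Omega_{\omega_2})\cap N[G_{\omega_2}]$ with $[h_0]\subseteq\varphi_{\omega_2}(X')$.

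For $d\in\dom h_0$, let $y^+(d)$ be the union of the values $y(d)$ over all conditions in $g^+$. By genericity, these are pairwise distinct elements of $K^+$. Define $h\in\FF(K^+)$ by $h(y^+(d))=h_0(d)$, and let $j\in\sigma(h)$. Some condition in $g^+$ has $y_j\supseteq h_0$. Below it, the conditions with $X_j\subseteq X'$ are dense. Hence $a_n(j)\in X'$ for almost all $n$.
\end{proof}

\section{$\Pi^1_1$ m.i.f.\ in the Miller model}\label{model}

From now on the ground model is $L$, and $G$ is $\PP$-generic over $L$.

\begin{theorem}\label{main}
There is a $\Pi^1_1$ m.i.f.\ in $L[G]$.
\end{theorem}

We need two known facts about the iteration. The first is that every P-point of $L$ generates an ultrafilter in $L[G]$ \cite{Mi84,BS87}.

The second concerns Borel codes for conditions. Let $C$ be a countable set of ordinals. A \emph{$C$-strategy} is a sequence $T=\langle T_\alpha:\alpha\in C\rangle$, where $T_\alpha$ is a Borel map from $(\omega^\omega)^{C\cap\alpha}$ to the set of Miller trees. Let $[T]$ be the set of $z\in(\omega^\omega)^C$ such that $z(\alpha)$ is a branch of $T_\alpha(z\res\alpha)$ for all $\alpha\in C$. If $C\subseteq\omega_2$, write $m\res C=\langle m_\alpha:\alpha\in C\rangle$, and let $p_T$ be the condition with $p_T(\alpha)=T_\alpha(\dot m\res(C\cap\alpha))$ for $\alpha\in C$. It forces $\dot m\res C\in[T]$, and every condition forcing this extends $p_T$.

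\begin{fact}[{\cite[Section 2]{Sc}; see also \cite[Section 5.1]{Za}}]\label{reading}\
\begin{enumerate}
\item For every $p\in\PP$ and every name $\dot X$ for a subset of $\omega$, there are a countable $C\subseteq\omega_2$, a $C$-strategy $T$ and a Borel function $f$ such that $p_T\le p$ and $p_T\Vdash\dot X=f(\dot m\res C)$.
\item Suppose that $C\subseteq\omega_2$ is countable, $B\subseteq(\omega^\omega)^C$ is Borel, and some condition forces $\dot m\res C\in B$. Then there are a countable $C'$ with $C\subseteq C'\subseteq\omega_2$ and a $C'$-strategy $T'$ such that $z\res C\in B$ for all $z\in[T']$.
\end{enumerate}
\end{fact}

\subsection*{The homomorphisms}
To each scheme $a\in L$, with its frame, we attach a sequence $\langle E_\xi:\xi<\omega_1\rangle$. Let $E_\xi$ be the $<_L$-least $a$-positive set which is almost contained in all earlier terms, and which is contained in or disjoint from the $\xi$-th subset of $\omega$ in $L$.

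Such a set exists. A countable $\subseteq^*$-decreasing sequence of positive sets has a positive pseudointersection, namely a union of finite witnesses, one for each $l$. If a positive set is split in two, then one part is positive.

The sequence generates a P-point in $L$, and hence an ultrafilter $U_a$ in $L[G]$. Since positivity is absolute, $U_a$ contains $A(x,b)$ for all $x\in K$, including the new ones. Let $S_a$ be the homomorphism of Lemma~\ref{hom} given by $a$ and $U_a$.

We identify $J$ and $\omega\times\omega$ with $\omega$ recursively. We shall define compact independent families $K_\gamma$ for $\gamma<\omega_1$, with commuting continuous surjections $\pr_{\gamma\beta}:K_\gamma\to K_\beta$ for $\beta\le\gamma$, all coded in $L$. In $L[G]$ we shall also define maps $R_\gamma:\Pow(\omega)\to\Pow(\omega)$.

Let $R_0$ be the identity. Let $K_0=\{c_z:z\in2^\omega\}$ be Hausdorff's independent family, given by $c_z=\{(n,A):A\subseteq2^n,\ z\res n\in A\}$ and copied to $\omega$. For $\gamma>0$ we first define a frame $(K^-_\gamma,\pi_\gamma)$ and a map $R^-_\gamma$.
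\begin{itemize}
\item If $\gamma=\beta+1$, let $K^-_\gamma=K_\beta$ and $R^-_\gamma=R_\beta$, and let $\pi_\gamma$ be the identity.
\item If $\gamma$ is a limit, let $\langle\beta_n:n<\omega\rangle$ be the $<_L$-least increasing sequence cofinal in $\gamma$. Let $K^-_\gamma$ consist of the sets $\bigcup_n\{n\}\times x_n$ with $x_n\in K_{\beta_n}$ and $\pr_{\beta_{n+1}\beta_n}(x_{n+1})=x_n$. Put
\[\pi_\gamma(n,i)=n,\qquad R^-_\gamma(X)=\bigcup_n\{n\}\times R_{\beta_n}(X).\]
Distinct members of $K_\gamma^-$ differ in all but finitely many columns, so this is a frame.
\end{itemize}
We then choose a scheme $a^\gamma\in L$ for this frame, in a way specified below, and put
\[K_\gamma=(K^-_\gamma)^+,\qquad R_\gamma=S_{a^\gamma}\circ R^-_\gamma.\]
The map $\pr_{\gamma\beta}$ is $\pr:K_\gamma\to K^-_\gamma$ followed by the evident map from $K_\gamma^-$ to $K_\beta$.

\begin{lemma}\label{chain}
However the schemes are chosen, the following hold in $L[G]$ for all $\beta<\gamma$.
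\begin{enumerate}
\item If $R_\beta(X)$ is finite, then $R_\gamma(X)=\varnothing$.
\item If $R_\beta(X)\in K_\beta$, then $R_\gamma(X)\in K_\gamma$ and $\pr_{\gamma\beta}(R_\gamma(X))=R_\beta(X)$.
\item $R_\gamma$ is a surjective Boolean homomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\gamma$. The successor case is immediate from Lemma~\ref{hom}, so let $\gamma$ be a limit. In (1), the set $R^-_\gamma(X)$ meets only finitely many columns. In (2), it agrees with a member of $K^-_\gamma$ in all but finitely many columns. So both statements follow from Lemma~\ref{hom}(1) and (2).

For (3), take $B=\bigcup_n\{n\}\times B^n$ as in Lemma~\ref{hom}(3), so that each $B^n$ is finite. Given sets $Z^n\subseteq B^n$, it suffices to find $X$ with $R_{\beta_n}(X)\cap B^n=Z^n$ for all $n$. Choose $M_n$ with $R_{\beta_n}(M_n)=B^n$. By (1), we have $R_{\beta_n}(M_l)=\varnothing$ for $l<n$, so we may assume that the $M_n$ are pairwise disjoint. Choose $X_n\subseteq M_n$ with $R_{\beta_n}(X_n)=Z^n$, and let $X=\bigcup_nX_n$. Then $R_{\beta_n}(X)\cap B^n=R_{\beta_n}(X\cap M_n)=Z^n$.
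\end{proof}

It follows that for $\beta\le\gamma$ there is a unique homomorphism $R_{\beta\gamma}$ with $R_\gamma=R_{\beta\gamma}\circ R_\beta$. It maps $K_\beta$ injectively into $K_\gamma$, with left inverse $\pr_{\gamma\beta}$.

For $\xi<\omega_1$, define a partial function $R^\xi_\gamma$ by the same recursion as $R_\gamma$, with one change. Membership in $U_{a^\beta}$ is replaced by almost containing the $\xi$-th term of the sequence attached to $a^\beta$, and the value is undefined if some set consulted splits that term. This is a Borel function with Borel domain, and it agrees with $R_\gamma$ where it is defined. Only countably many sets are consulted for a given $X$. So every $X\in L[G]$ lies in the domain of $R_\gamma^\xi$ for some $\xi$. Put
\[B(\gamma,\xi)=\{X\in\dom R^\xi_\gamma:K_\gamma\text{ decides }R_\gamma^\xi(X)\}.\]
The sets decided by a compact family form an $F_\sigma$ set, so $B(\gamma,\xi)$ is a Borel set coded in $L$.

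\subsection*{The choice of schemes}
Let $C$ be a subset of an ordinal $\lambda$, of order type $\zeta$. For $i\le\zeta$, the \emph{$i$-th gap} of $C$ in $\lambda$ is the set of $\alpha\in\lambda\setminus C$ such that $C\cap\alpha$ has order type $i$. We identify $(\omega^\omega)^C$ with $(\omega^\omega)^\zeta$.

A \emph{task} is a tuple $(\zeta,\Lambda,T,f)$ coded in $L_{\omega_1}$, where $\zeta\in\Lambda\subseteq\zeta+1$, $T$ is a $\zeta$-strategy, and $f:(\omega^\omega)^\zeta\to\Pow(\omega)$ is Borel. A set $C\subseteq\omega_2$ \emph{realizes} the task if it has order type $\zeta$ and its $i$-th gap in $\omega_2$ is uncountable for $i\in\Lambda$ and empty for $i\notin\Lambda$. Every task is realized by some set in $L$.

Suppose that $a^\beta$ has been chosen for $0<\beta<\gamma$. A \emph{solution} of the task at stage $\gamma$ is a tuple $(a,\xi,\zeta',C^*,T')$ coded in $L_{\omega_1}$ such that:
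\begin{itemize}
\item $a$ is a scheme for $(K^-_\gamma,\pi_\gamma)$ and $T'$ is a $\zeta'$-strategy;
\item $C^*\subseteq\zeta'$ has order type $\zeta$, and its $i$-th gap in $\zeta'$ is empty for $i\notin\Lambda$;
\item for all $z\in[T']$ we have $z\res C^*\in[T]$ and $f(z\res C^*)\in B(\gamma,\xi)$, where $B(\gamma,\xi)$ is computed with $a^\gamma=a$.
\end{itemize}

\begin{lemma}
Every task has a solution at every stage $\gamma>0$.
\end{lemma}

\begin{proof}
Let $C$ realize the task, regard $T$ as a $C$-strategy, and let $\dot X=f(\dot m\res C)$. Apply Theorem~\ref{pres} to the frame $(K^-_\gamma,\pi_\gamma)$, the condition $p_T$ and a name for $R^-_\gamma(\dot X)$. We get a scheme $a$ and a condition $q\le p_T$ forcing that $K_\gamma$ decides $S_a(R^-_\gamma(\dot X))$.

Put $a^\gamma=a$. Some extension of $q$ forces $\dot X\in B(\gamma,\xi)$ for a particular $\xi$. Apply Fact~\ref{reading}(2) to the Borel set $\{z\in[T]:f(z)\in B(\gamma,\xi)\}$, and collapse the resulting set $C'$ to its order type $\zeta'$. The image $C^*$ of $C$ has nonempty gaps only where $C$ does.
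\end{proof}

Enumerate the tasks in the order $<_L$, using the nonzero countable ordinals as indices. At stage $\gamma$, let $a^\gamma$ be the first entry of the $<_L$-least solution of the $\gamma$-th task.

\begin{lemma}\label{decided}
For every $X\subseteq\omega$ in $L[G]$ there is $\gamma<\omega_1$ such that $K_\gamma$ decides $R_\gamma(X)$.
\end{lemma}

\begin{proof}
Given $p$ and $\dot X$, take $C$, $T$ and $f$ as in Fact~\ref{reading}(1). Add to $C$ all of its countable gaps, using the full tree at the new coordinates. Then $C$ realizes a task $(\zeta,\Lambda,T,f)$. Let $\gamma$ be the index of this task, and let $(a^\gamma,\xi,\zeta',C^*,T')$ be the chosen solution.

Every countable ordinal embeds into every uncountable gap. So there is an increasing map from $\zeta'$ to $\omega_2$ that sends $C^*$ onto $C$. Let $C'$ be its range, and regard $T'$ as a $C'$-strategy. By $\boldsymbol\Pi^1_1$-absoluteness, $p_{T'}$ forces $\dot m\res C\in[T]$ and $f(\dot m\res C)\in B(\gamma,\xi)$. Hence $p_{T'}\le p_T\le p$, and $p_{T'}$ forces that $K_\gamma$ decides $R_\gamma(\dot X)$.
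\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Work in $L[G]$. We say that a relation is $\Sigma_1$ if it is $\Sigma_1$ over the hereditarily countable sets without parameters. For sets of reals this is the same as $\Sigma^1_2$.

Being a task and being a solution are $\Pi^1_1$ in codes for the countable objects involved. So each step of the construction is a $<_L$-least search for a witness to a $\Delta_1$ property, and the search always succeeds. Since $\omega_1=\omega_1^L$, the schemes, the sequences attached to them, and the codes for $K_\gamma$ and $\pr_{\gamma\beta}$ are given by $\Sigma_1$ functions. We have $R_\gamma(X)=Y$ if and only if $R^\xi_\gamma(X)=Y$ for some $\xi$. Hence $R_\gamma(X)$ and $R_{\beta\gamma}(Y)$ are total $\Sigma_1$ functions of all their arguments.

Call $(\gamma,x)$ a \emph{generator} if $x\in K_\gamma$ and $x\ne R_{\beta\gamma}(\pr_{\gamma\beta}(x))$ for all $\beta<\gamma$. This is a $\Sigma_1$ property. It says that $x$ is not the image of a member of an earlier $K_\beta$. So each member of $K_\delta$ equals $R_{\gamma\delta}(x)$ for exactly one generator $(\gamma,x)$ with $\gamma\le\delta$.

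We assign a set $X_{\gamma,x}$ to each generator. For $\gamma>0$, use Lemma~\ref{chain}(3) and $\Sigma^1_2$-uniformization, with $\gamma$ represented by its $<_L$-least code, to choose $X_{\gamma,x}$ in a $\Sigma_1$ way so that $R_\gamma(X_{\gamma,x})=x$.

For $\gamma=0$, fix a recursive bijection $z\mapsto(Y_z,w_z)$ from $2^\omega$ to $\Pow(\omega)\times2^\omega$, and put
\[
X_{0,c_z}=\begin{cases}c_z\cap Y_z&\text{if $w_z$ codes an ordinal $\delta$ and }R_\delta(Y_z)=\omega,\\ c_z&\text{otherwise.}\end{cases}
\]
Both cases are $\Sigma_1$. Thus the family $\I$ of all the sets $X_{\gamma,x}$ is $\Sigma^1_2$. For every generator we have
\begin{equation}\label{eventual}
R_\delta(X_{\gamma,x})=R_{\gamma\delta}(x)\quad\text{for all sufficiently large }\delta<\omega_1.
\end{equation}

To see that $\I$ is independent, take finitely many distinct generators. By \eqref{eventual}, for large $\delta$ the map $R_\delta$ sends the corresponding sets to distinct members of $K_\delta$. So these sets are distinct, and each of their Boolean combinations has nonempty image. By Lemma~\ref{chain}(1), each such combination is infinite.

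To see that $\I$ is maximal, let $X\subseteq\omega$. By Lemma~\ref{decided}, there are $\gamma$, $h\in\FF(K_\gamma)$ and $X'\in\{X,\omega\setminus X\}$ with $\sigma(h)\subseteq R_\gamma(X')$. Replace each member of $\dom h$ by the set assigned to its generator, and let $W$ be the resulting Boolean combination of members of $\I$. For large $\delta$,
\[R_\delta(W)=R_{\gamma\delta}(\sigma(h))\subseteq R_\delta(X').\]
So $Y=X'\cup(\omega\setminus W)$ satisfies $R_\delta(Y)=\omega$ for some infinite $\delta$. There are infinitely many $z$ such that $Y_z=Y$ and $w_z$ codes $\delta$. Choose one for which $X_{0,c_z}$ does not occur in $W$. Then
\[W\cap X_{0,c_z}\subseteq W\cap Y\subseteq X',\]
so $\I$ decides $X$.

Thus $\I$ is a $\Sigma^1_2$ m.i.f., and Theorem~\ref{reduce} gives a $\Pi^1_1$ m.i.f.
\end{proof}

\section{$\aleph_1$-Borel versus $\aleph_1$-closed m.i.f.'s}

In the Miller model, both $\dd$ and the groupwise density number $\mathfrak g$ equal $2^{\aleph_0}=\aleph_2$; see \cite[Section 11.9]{Bl}.

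\begin{corollary}
In the Miller model over $L$,
\[\aleph_1=\iB<\mathfrak g=\dd=\icl=\ii=\aleph_2.\]
\end{corollary}

\begin{proof}
A coanalytic set is a union of $\aleph_1$ Borel sets, and no m.i.f.\ is Borel. So $\iB=\aleph_1$ by Theorem~\ref{main}. Schilhan's inequality $\dd\le\icl$ gives the rest.
\end{proof}

Thus neither Shelah's bound $\dd\le\ii$ nor Schilhan's strengthening of it extends to Borel sets.

There is also a consequence for regularity properties. If all $\boldsymbol\Sigma^1_2$ sets have the Baire property, or all are Lebesgue measurable, or all are Ramsey, then there is no $\boldsymbol\Sigma^1_2$ m.i.f.\ \cite{BFK,HLZ}. Miller measurability behaves differently.

\begin{corollary}
It is consistent that all $\boldsymbol\Sigma^1_2$ sets are Miller measurable and there is a $\Pi^1_1$ m.i.f.
\end{corollary}

\begin{proof}
By \cite{BL}, all $\boldsymbol\Sigma^1_2$ sets are Miller measurable if for every real $x$ there is an unbounded real over $L[x]$. This holds whenever $\dd>\aleph_1$.
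\end{proof}

Our construction depends on ground model P-points and on countable support, so it leaves the following open.

\begin{question}\
\begin{enumerate}
\item Can a $\Pi^1_1$ m.i.f.\ exist when both $\dd$ and $\mathfrak r$ are greater than $\aleph_1$?
\item Can a $\Pi^1_1$ m.i.f.\ exist when $\dd>\aleph_2$?
\item Does the existence of a $\boldsymbol\Sigma^1_2$ nonprincipal ultrafilter imply the existence of a $\boldsymbol\Sigma^1_2$ m.i.f.?
\end{enumerate}
\end{question}

\end{document}
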